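\documentclass[11pt]{scrartcl}
\usepackage[a4paper,margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\sH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Generalized double affine Hecke algebras,\\ their finite dimensional representations,\\ and affine Lie algebras}
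\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Generalized double affine Hecke algebras (GDAHA) exist in every rank for the diagrams $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$. We determine their finite dimensional representations when $q$ and $t$ are not roots of unity and the cyclotomic Hecke subalgebras are semisimple. We first count the irreducible ones by a weight multiplicity in the basic representation of the corresponding affine Lie algebra. This is the multiplicative counterpart of Etingof's conjecture for symplectic reflection algebras. We then identify the whole category with one built from wreath product symplectic reflection algebras. The proof combines the Riemann--Hilbert correspondence, harmonic bundles and a normal form at roots of unity.
\end{abstract}

\begin{center}\small\textbf{\textsf{Keywords}}\quad Generalized double affine Hecke algebras, symplectic reflection algebras, harmonic bundles.\end{center}

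\tableofcontents

\section{Introduction}

Cherednik's double affine Hecke algebras \cite{Ch} underlie the theory of Macdonald polynomials, and their version of type $C^\vee C_n$ \cite{Sa} underlies that of Koornwinder polynomials. Etingof, Oblomkov and Rains \cite{EOR} placed the $C^\vee C_1$ algebra in a family indexed by the star-shaped affine Dynkin diagrams. Etingof, Gan and Oblomkov \cite{EGO} extended the family to arbitrary rank.

The diagrams $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$ have legs of lengths
\[
(d_1,\dots,d_m)=(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),
\]
and we put $\ell=d_m$. Given nonzero complex numbers $t$ and $u=(u_{kj})$, $1\le j\le d_k$, the rank $n$ GDAHA $H_n(u,t)$ has invertible generators $U_1,\dots,U_m,T_1,\dots,T_{n-1}$. The $T_i$ satisfy the braid relations, and
\begin{gather}
[U_k,T_i]=0\ \ (i>1),\qquad [U_k,T_1U_kT_1]=0,\qquad [U_k,T_1^{-1}U_{k'}T_1]=0\ \ (k<k'),\notag\\
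U_1\cdots U_m\,T_1\cdots T_{n-2}T_{n-1}^2T_{n-2}\cdots T_1=1,\label{cyclic}\\
\prod_{j=1}^{d_k}(U_k-u_{kj})=0,\qquad (T_i-t)(T_i+t^{-1})=0.\label{hecke}
\end{gather}
We call $(u,t)$ \emph{regular} if the polynomials in \eqref{hecke} have simple roots.

We realize the affine root lattice as the set of integer arrays $\alpha=(\alpha_{kj})$ for which $|\alpha|:=\sum_j\alpha_{kj}$ is independent of $k$, with the form
\[
(\alpha,\beta)=\sum_{k,j}\alpha_{kj}\beta_{kj}-(m-2)|\alpha||\beta|.
\]
The real roots are the vectors with $(\alpha,\alpha)=2$, and the null root is $\delta=(\ell/d_k)$. Write
\[
u^\alpha=\prod_{k,j}u_{kj}^{\alpha_{kj}},\qquad q=u^\delta .
\]

In rank one, the finite dimensional modules were classified for $\tilde D_4$ in \cite{OS}, and for all diagrams they are governed by the multiplicative preprojective algebras of \cite{CBS}. Dal Martello and Mazzocco \cite{DM} constructed further rank one representations for $\tilde E_6$, by middle convolution and from higher Teichm\"uller theory, and drew attention to how little is known in types $\tilde E_{6,7,8}$. In higher rank there are constructions, such as the monodromy functor of \cite{EGO} applied to the modules of \cite{EM,Ga}, and the $R$-matrix modules of \cite{FS}. We know of no earlier classification. For ordinary double affine Hecke algebras one decomposes a module under a large commutative subalgebra, as in \cite{VV}. The presentation above displays no such subalgebra in type $\tilde E$; see \cite{CR} for a related obstacle.

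Our first theorem counts the irreducible modules. Let $\bar\alpha$ be the image of $\alpha$ in the finite root lattice $Q$, the quotient by $\Z\delta$. Let $\mathfrak g$ be the simple Lie algebra with root lattice $Q$, with Cartan subalgebra $\mathfrak h$ and root vectors $e_{\bar\alpha}$. The basic representation of $\widehat{\mathfrak g}$ is
\[
L=\C[Q]\otimes S\big(z^{-1}\mathfrak h[z^{-1}]\big).
\]
For a subalgebra $\fa\subset\widehat{\mathfrak g}$ containing the Cartan subalgebra, let $L^\fa$ be the $\fa$-submodule generated by the extremal vectors $e^\beta\otimes1$, $\beta\in Q$. Let $L^\fa[n]$ be its intersection with the degree $n$ part of $1\otimes S(z^{-1}\mathfrak h[z^{-1}])$.

\begin{theorem}\label{thm:count}
Suppose that $q$ and $t$ are not roots of unity and that
\begin{equation}\label{ariki}
u_{kj}\ne t^{2r}u_{kj'}\qquad\text{for all }k,\ j\ne j',\ |r|<n .
\end{equation}
Let $\fa\subset\widehat{\mathfrak g}$ be generated by the Cartan subalgebra and the vectors $e_{\bar\alpha}\otimes z^r$, where $\alpha$ is a real root, $r\in\Z$ and $u^\alpha t^{2r}=1$. Then $H_n(u,t)$ has exactly $\dim L^\fa[n]$ irreducible finite dimensional representations.
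\end{theorem}

By Ariki's criterion \cite{Ar}, condition \eqref{ariki} says that the cyclotomic Hecke algebra on the generators $U_k,T_1,\dots,T_{n-1}$ is semisimple for each $k$. The additive analogue of the theorem was conjectured by Etingof \cite{Et}. It was proved by Shan and Vasserot \cite{SV} in the cyclotomic case and by Bezrukavnikov and Losev \cite{BL} in general. We use their result, and our contribution is the following reduction to it. Throughout, $\Rep$ denotes the category of finite dimensional modules.

\begin{theorem}\label{thm:equiv}
Under the hypotheses of Theorem \ref{thm:count}, there is an equivalence of abelian categories
\[
\Rep\,H_n(u,t)\simeq\bigoplus_{\sum_pn_p=n}\Rep\Big(\bigotimes_p\sH_{n_p}(\Gamma_p)\Big).
\]
Here $\sH_{n_p}(\Gamma_p)$ is a symplectic reflection algebra for $S_{n_p}\ltimes\Gamma_p^{n_p}$. The finite groups $\Gamma_p\subset\mathsf{SL}_2(\C)$ and the parameters are given explicitly in terms of $(u,t)$.
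\end{theorem}

The detailed statement is Theorem \ref{thm:true}. It also gives the dimensions of the modules, and covers regular parameters that violate \eqref{ariki}. Along the way we obtain a rigidity statement in which $t$ may be a root of unity.

\begin{theorem}\label{thm:finite}
If $(u,t)$ is regular and $q$ is not a root of unity, then $H_n(u,t)$ has finitely many irreducible representations of each dimension.
\end{theorem}

Our equivalence passes through automorphisms of $\C$, so we do not claim that it is $\C$-linear. Non-regular parameters are not treated, and when $t$ is a root of unity we prove only Theorem \ref{thm:finite}.

The paper proceeds in four steps.

In Section \ref{sec:galois}, we show that $\Rep\,H_n(u,t)$ depends only on the multiplicative relations among the parameters. This lets us move them infinitesimally close to roots of unity, with $t$ close to $1$.

In Section \ref{sec:harmonic}, we use harmonic bundles to prove that no module escapes to infinity in that limit, and deduce Theorem \ref{thm:finite}.

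In Section \ref{sec:local}, we identify the completions of the GDAHA at the limit point.

In Section \ref{sec:class}, we prove Theorems \ref{thm:count} and \ref{thm:equiv} and give examples. Appendix \ref{app} contains a cocycle computation.

\section{The Galois symmetry}\label{sec:galois}

This section plays the action of $\mathrm{Aut}(\C/\Qb)$ on the parameters against its action on their logarithms. The idea is due to Simpson \cite{Si93}; see also \cite{BW}.

\subsection{Representations as local systems}\label{sec:X}

Let $E$ be an elliptic curve over $\Qb$ with an automorphism group $\Z_\ell$. The quotient $E\to\mathbb P^1$ is branched over $m$ points, with ramification indices $d_k$. The group $G=S_n\ltimes\Z_\ell^n$ acts on $E^n$ with \emph{mirrors} of two kinds:
\begin{itemize}
\item $\{w_i=P\}$, where $P$ is one of the $\ell/d_k$ points over the $k$-th branch point, with generic stabilizer of order $d_k$;
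\item $\{w_i=\gamma w_j\}$, where $\gamma\in\Z_\ell$ and $i\neq j$, with generic stabilizer of order $2$.
\end{itemize}
Let $\tilde X$ be the complement of the mirrors. Then $X=\tilde X/G$ is the space of $n$ unordered distinct points on the $m$-punctured sphere. The relations preceding \eqref{hecke} present $\pi_1(X)$, and $U_k$, $T_i$ are meridians of the images of the mirrors \cite{EGO}. For regular parameters, an $H_n(u,t)$-module is therefore a local system on $X$ whose meridians are diagonalizable, with eigenvalues among the roots in \eqref{hecke}.

\subsection{Torsion cosets}

For a point $x=(u,t)$ of the parameter torus, consider all equations ``monomial $=$ root of unity'' satisfied by $x$. They define a translate $C(x)$ of a subtorus by a torsion point. A complex point of an irreducible $\Qb$-variety is \emph{generic} if it lies in no proper $\Qb$-subvariety. The generic points form one orbit of $\mathrm{Aut}(\C/\Qb)$.

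\begin{proposition}\label{prop:galois}
Let $x$ be regular.
\begin{enumerate}
\item[(a)] If $x'$ is generic in $C(x)$, there is a dimension preserving equivalence of abelian categories $\Rep\,H_n(x)\simeq\Rep\,H_n(x')$.
\item[(b)] Every object of $\Rep\,H_n(x)$ has a flat first order deformation along each tangent vector to $C(x)$ at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mathbf e(a)=\exp(2\pi ia)$ coordinatewise. For $\sigma\in\mathrm{Aut}(\C/\Qb)$ consider the moves
\[
x\mapsto\sigma(x),\qquad \mathbf e(a)\mapsto\mathbf e(\sigma(a)).
\]
Both preserve the monomial equations above, hence $C(x)$ and regularity.

Both also preserve the category and the validity of (b). For the first move, apply $\sigma$ to matrix entries. For the second, use Deligne's equivalence between local systems and regular algebraic connections on $X$ \cite{De70}. Relations \eqref{hecke} become the requirement that, generically along each boundary divisor, the connection has a logarithmic lattice with diagonalizable residue. Up to a sign convention, the eigenvalues of the residue are among the $a_{kj}$, or among $a_0$ and $\frac12-a_0$, where $t=\mathbf e(a_0)$. Now conjugate the connection by $\sigma$. The same argument applies over $\C[\epsilon]/(\epsilon^2)$, and $\sigma$ preserves the tangent space of $C(x)$, which is rational in logarithmic coordinates.

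Among the points reachable from $x$, choose one of maximal transcendence degree $r$. Let $Z$ be its closure over $\Qb$, so all generic points of $Z$ are reachable. Let $S$ be the closure over $\Qb$ of a small connected smooth open piece of $\mathbf e^{-1}(Z)$. By Baire's theorem this piece contains a generic point of $S$ whose exponential is generic in $Z$. Hence the exponentials of all generic points of $S$ are reachable. By Baire again, one of them is generic in the closure $Z'$ of $\mathbf e(S)$. Thus
\[
r\le\dim S\le\dim Z'\le r,\qquad Z'=Z .
\]

By Ax's theorem \cite{Ax}, the Zariski closure of the exponential of an irreducible variety is a coset of a subtorus. So $Z$ is a coset, and $S$ is cut out by equations $\langle v,a\rangle=c$ with $v$ integral. Both $c$ and $\mathbf e(c)$ are algebraic, so $c$ is rational by the Gelfond--Schneider theorem. Therefore $Z=C(x)$, which proves (a).

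It remains to check (b) at a generic point. There every tangent vector is induced by a derivation of $\C$ over $\Qb$, and we apply this derivation to the matrix entries.
\end{proof}

\section{Harmonic bundles}\label{sec:harmonic}

In this section we bound the characters of all modules of a given dimension, uniformly over unitary parameters. The model is Deligne's bound for variations of Hodge structure \cite{De87}. The new point is that the Higgs field is always nilpotent.

\subsection{Tame pluriharmonic metrics}

We need three standard facts.
\begin{enumerate}
\item[(H1)] An irreducible local system on $X$ carries a tame, pure imaginary pluriharmonic metric $h$ \cite[Part 5]{Mo}. Its flat connection is $\nabla+\theta+\theta^\dagger$, where $\nabla$ is the Chern connection of a holomorphic bundle $\cE$ and $\theta$ is a holomorphic Higgs field. We have $\theta\wedge\theta=0$, $\nabla\theta=0$ and $\nabla^2=-[\theta,\theta^\dagger]$. Tameness means that, in coordinates $(z,x_1,\dots,x_{n-1})$ at a general point of a boundary divisor $z=0$, the characteristic polynomials of $\theta(z\partial_z)$ and $\theta(\partial_{x_i})$ extend holomorphically.
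\item[(H2)] On a holomorphic disc in $X$, the norm of $\theta$ at the centre is bounded in terms of the rank and of a bound for the eigenvalues of $\theta$ on the disc \cite[\S2]{Si92}.
\item[(H3)] Restrict to a punctured disc with diagonalizable unitary monodromy. In any holomorphic frame adapted to the filtration by order of growth, $h$ is mutually bounded with $h_0=\mathrm{diag}(|z|^{2a_i})$, where the $e^{-2\pi ia_i}$ are the monodromy eigenvalues. The operator $\theta(z\partial_z)$ preserves the filtration and vanishes on its graded pieces \cite{Si90}.
\end{enumerate}

\subsection{Nilpotency of the Higgs field}

\begin{proposition}\label{prop:nilp}
Let $(u,t)$ be regular with $|u_{kj}|=|t|=1$, and let $q$ not be a root of unity. Then the Higgs field of every irreducible finite dimensional $H_n(u,t)$-module is nilpotent.
\end{proposition}

\begin{proof}
\emph{Step 1: the eigenvalues are constant.} At a general point of a mirror, with stabilizer $\langle s\rangle$ of order $d$, choose linear coordinates $(w,x)$ in which $s$ rotates $w$ and fixes $x$. Then $(z,x)$, with $z=w^d$, are coordinates on the quotient. The meridian has $d$ allowed eigenvalues. On a disc $x=\mathrm{const}$, the filtration of (H3) is thus a chain of lattices
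\[
\cE_0\supseteq\cE_1\supseteq\dots\supseteq\cE_d=z\cE_0,\qquad N\cE_j\subseteq\cE_{j+1},\qquad N:=\theta(z\partial_z).
\]
So $N^d/z$ preserves the chain, and $\theta(\partial_w)=dN/w$ has bounded eigenvalues.

Combined with tameness, this shows that the characteristic polynomials of the commuting operators $\theta(\partial_w)$, $\theta(\partial_{x_i})$ extend across $w=0$. For a constant vector field $v$, the characteristic polynomial of $\theta(v)$ then extends to $E^n$ by the Riemann and Hartogs theorems, and so is constant. On $\tilde X$ we obtain a holomorphic decomposition into generalized eigenbundles
\[
\cE=\bigoplus_\phi\cE_\phi ,
\]
indexed by a finite $G$-stable set of constant $1$-forms. Let $\pi_\phi$ be the projectors.

\emph{Step 2: the connection $\pi_\phi\nabla$ is flat on $\det\cE_\phi$.} The $(1,1)$-part of its curvature is $-\tr(\pi_\phi[\theta,\theta^\dagger])$. This vanishes because $\pi_\phi$ commutes with $\theta$.

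Let $B$ be the off-diagonal part of $\nabla$, which has type $(1,0)$. On constant fields $v,v'$, the $(2,0)$-part of the curvature is $-\tr(\pi_\phi[B_v,B_{v'}])$. We may assume that $v$ separates the forms $\phi$, so that $B_v=[\theta_v,Y]$ with $Y$ off-diagonal. From $\nabla\theta=0$ we get $[\theta_v,B_{v'}]=[\theta_{v'},B_v]$, whence $B_{v'}=[\theta_{v'},Y]$. Then
\[
\tr(\pi_\phi B_vB_{v'})=-\tr\big(\pi_\phi Y[\theta_v,[\theta_{v'},Y]]\big)
\]
is symmetric in $v,v'$, as required.

\emph{Step 3: local holonomy.} Put $r=\operatorname{rank}\cE_\phi$, and consider a mirror with $s\phi\ne\phi$. Let $\lambda_1,\dots,\lambda_d$ be the allowed eigenvalues of its meridian. We claim that the holonomy $c$ of $\det\cE_\phi$ around the mirror satisfies
\begin{equation}\label{hol}
c^{\,d}=(\lambda_1\cdots\lambda_d)^{rd}.
\end{equation}

The $d$ forms $s^j\phi$ are distinct, and by symmetry their bundles have the same holonomy $c$. The projector $\Pi=\sum_j\pi_{s^j\phi}$ descends to the $z$-disc, where it is a polynomial in $N^d/z$ and the $\theta(\partial_{x_i})$. The latter are bounded, by (H2) applied to discs parallel to the mirror. So $\Pi$ preserves the chain of lattices. On the image of $\Pi$ the operator $N^d/z$ is invertible. Hence every map $N:\Pi\cE_j\to\Pi\cE_{j+1}$ is bijective, and each $\lambda_j$ occurs in $\Pi\cE$ with multiplicity $r$.

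Choose a frame adapted to both $\Pi$ and the filtration, and write $h=h_0k$ with $k^{\pm1}$ bounded. The connection form of $\det\Pi\cE$ is
\[
\Big(\sum_{i\in\Pi}a_i\Big)\frac{dz}z+\tr(\Pi k^{-1}\partial_0k),
\]
where $\partial_0$ is the $(1,0)$-part of the Chern connection of $h_0$. By Step 2, the second term is holomorphic on the punctured disc.

It is also square integrable. Indeed, (H3) gives $|\theta|=O(|z|^{\varepsilon-1})$ for some $\varepsilon>0$, so $\nabla^2$ is integrable. The usual formula for the change of metric gives $\Delta\tr k\ge c_1|\partial_0k|^2-c_2|\nabla^2|$ with $c_1>0$. Since $\tr k$ is bounded, integration against logarithmic cutoff functions shows that $\partial_0k\in L^2$. Thus the second term has no pole. The holonomy around $z=0$ is $(\lambda_1\cdots\lambda_d)^r$, and pulling back to the $w$-disc gives \eqref{hol}.

\emph{Step 4: a global relation.} Suppose that $\phi=\sum\phi_jdw_j$ has $\phi_i\ne0$. Let $J=\{j:\phi_j^\ell=\phi_i^\ell\}$. Put $b_j=\phi_i/\phi_j$ for $j\in J$, and $b_j=0$ otherwise. Every element of $G$ fixing $\phi$ fixes the vector $b$.

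A general translate of the elliptic curve $\{(b_jw)_j:w\in E\}$ therefore meets only mirrors with $s\phi\ne\phi$, and meets them transversally at general points. It has $|J|\ell/d_k$ intersections with mirrors over the $k$-th branch point. For mirrors of the second kind, $\lambda_1\lambda_2=-1$. The local holonomies of a flat line bundle on a punctured compact curve have product $1$. By \eqref{hol}, $q^{r|J|}$ is a root of unity, a contradiction.
\end{proof}

\subsection{Rigidity and lattices}\label{sec:lattices}

By Proposition \ref{prop:nilp} and (H2), along any fixed loop $\theta$ is bounded in terms of the rank alone. Since $\nabla$ is unitary, we get
\begin{equation}\label{bound}
|\tr\rho(g)|\le c(g,D),\qquad g\in\pi_1(X),
\end{equation}
for every $D$-dimensional module $\rho$ at every parameter allowed in Proposition \ref{prop:nilp}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
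Let $C=C(u,t)$, and fix $g$ and $D$. The pairs $(x,\tr\rho(g))$, where $x\in C$ and $\rho$ is a $D$-dimensional $H_n(x)$-module, form a constructible set defined over $\Qb$. Its fibres are bounded over a Zariski dense subset of $C$, by \eqref{bound}. So over a dense open subset they are the root sets of a monic separable polynomial $f_g$ with coefficients in $\Qb(C)$.

Finitely many traces separate the irreducible representations of dimension $D$. Hence the theorem holds at generic points of $C$, and Proposition \ref{prop:galois}(a) finishes the proof.
\end{proof}

From now on $(u,t)$ is regular, and neither $q$ nor $t$ is a root of unity. Let $\Theta\subset\C^*$ be the group generated by $t$ and the $u_{kj}$. Choose
\begin{itemize}
\item a homomorphism $\chi$ from $\Theta$ to the roots of unity which is the identity on torsion and has $\chi(t)=1$;
\item a homomorphism $\xi:\Theta\to\mathbb R$ whose kernel is the torsion subgroup, with $\xi(q)=1$.
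\end{itemize}
The first exists because the group of roots of unity is divisible. Put $\zeta_{kj}=\chi(u_{kj})$. Let $K$ be the algebraic closure of $\C((\hbar))$, and consider the $K$-point
\[
x_\hbar=\big(\zeta_{kj}e^{\hbar\xi(u_{kj})},\,e^{\hbar\xi(t)}\big)\in C(u,t).
\]
Distinct exponentials are linearly independent, so $x_\hbar$ lies in no proper complex subvariety of $C(u,t)$. Since $K\cong\C$ over $\Qb$, Proposition \ref{prop:galois} applies to $K$-points and gives
\begin{equation}\label{toK}
\Rep\,H_n(u,t)\simeq\Rep_K\,H_n(x_\hbar).
\end{equation}

\begin{proposition}\label{prop:lattice}
Every finite dimensional $H_n(x_\hbar)$-module over $K$ has a stable lattice over $\cO=\C[[\hbar^{1/N}]]$ for some $N$.
\end{proposition}

\begin{proof}
Evaluated at $x_\hbar$, the coefficients of $f_g$ are meromorphic functions of $\hbar$. For all but countably many imaginary $\hbar$, the point $x_\hbar$ satisfies the hypotheses of Proposition \ref{prop:nilp}. By \eqref{bound}, the coefficients have no pole at $0$. So all traces are integral over $\C[[\hbar]]$.

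For an irreducible module, choose a basis of the matrix algebra in the image of $\pi_1(X)$. The whole image lies in the $\cO$-span of the dual basis for the trace form, so it preserves a lattice. For a general module, take a block triangular form and rescale the blocks.
\end{proof}

\section{Symplectic reflection algebras from GDAHAs}\label{sec:local}

By Proposition \ref{prop:lattice}, it is enough to study the formal neighbourhood of $(u,t)=(\zeta,1)$. In this section we show that the completions of the GDAHA there are corners of symplectic reflection algebras, in the spirit of \cite{BE,Lo}.

\subsection{Symplectic reflection algebras}\label{sec:sra}

Let $W\subset\mathsf{Sp}(V)$ be a finite group. A \emph{Drinfeld form} is an equivariant map $\kappa:\Lambda^2V\to\C W$ with $\sum_{\rm cyc}[v,\kappa(v',v'')]=0$ in $W\ltimes TV$. By \cite{Dr,EG} these are the maps
\[
\kappa=\kappa_1+\sum_sc_s\,\omega_s\,s .
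\]
Here $\kappa_1$ is an invariant $2$-form, $s$ runs over the symplectic reflections, $c$ is a class function, and $\omega_s$ is the symplectic form on $\im(1-s)$ extended by zero on $V^s$. The algebra $\sH_\kappa=(W\ltimes TV)/([v,v']-\kappa(v,v'))$ has the PBW property.

Let $W=S_n\ltimes\Gamma^n$ and $V=(\C^2)^n$, with $1\ne\Gamma\subset\mathsf{SL}_2(\C)$. Then $\sH_\kappa$ is Morita equivalent to the algebra $\sA_n(\mu,\nu)$ of Gan and Ginzburg \cite{GG}, attached to the McKay diagram of $\Gamma$. Its modules are sums of spaces $Y_{a_1\dots a_n}$ indexed by $n$-tuples of vertices. We use the following properties.
\begin{enumerate}
\item[(S1)] The pair $(\mu,\nu)$, with $\mu$ a linear form on the affine root lattice, gives linear coordinates on the space of Drinfeld forms. The part of $\kappa$ supported over odd permutations is proportional to $\nu$. The rest depends only on $\mu$, and $\kappa_1$ is proportional to the value of $\mu$ on the null root. For $n=1$ the parameter $\nu$ is absent, and $\sA_1$ is the deformed preprojective algebra \cite{CBH}.
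\item[(S2)] The trivial or sign representation of $S_n$, placed at $(a,\dots,a)$ with $V$ acting by zero, is a module exactly when $\mu(\alpha_a)\pm(n-1)\nu=0$.
\item[(S3)] For every positive real root $\alpha$, there is an algebraic family of nonzero finite dimensional modules dominating the hyperplane $\mu(\alpha)\pm(n-1)\nu=0$ \cite{EM}.
\item[(S4)] Suppose $\mu$ is nonzero on the null root. The number of irreducible finite dimensional modules is $\dim L^{\fa}[n]$. Here $L$ is the basic representation of the type of $\Gamma$, and $\fa$ is generated by the Cartan subalgebra and the $e_{\bar\alpha}\otimes z^r$ with $\mu(\alpha)+r\nu=0$. This is Etingof's conjecture \cite{Et}, proved in \cite{BL}.
\end{enumerate}

\subsection{Rank one at roots of unity}

The algebra $H_1$ has a basis of reduced words over $\C[u^{\pm1}]$ \cite{EOR,ER}. This basis also shows that $H_1$ is free over the subalgebra generated by any one $U_k$. The algebra $H_1(\zeta)$ is finite over its centre, which is finitely generated \cite{EOR}.

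Let $\Lambda$ be the multiplicative preprojective algebra of our diagram, with central vertex $0$ and leg vertices $[k,j]$, $1\le j<d_k$. A module has dimension vector $\alpha$ if it has dimension $|\alpha|$ at $0$ and $|\alpha|-\alpha_{k1}-\dots-\alpha_{kj}$ at $[k,j]$. By \cite[\S8]{CBS} we have $e_0\Lambda e_0=H_1$, and the path from $0$ to $[k,j]$ and back equals, up to a unit,
\[
m_{kj}=(U_k-u_{k1})\cdots(U_k-u_{kj}).
\]

Let $\Phi$ be the set of real roots with $\zeta^\alpha=1$, and let $M$ be the order of $\zeta^\delta$. The lifts to $\Phi$ of a finite root, if there are any, form a coset of $\Z M\delta$. Hence $\Phi$ is a union of mutually orthogonal affine root systems $\Phi_p$, each with null root $M\delta$. Let $\Gamma_p$ be the McKay group of $\Phi_p$.

\begin{lemma}\label{lem:blocks}
At $u=\zeta$, the category $\Rep\,\Lambda$ has the following blocks.
\begin{enumerate}
\item[(a)] There is one \emph{real} block for each $\Phi_p$. The dimension vectors of its simple modules are the simple roots of $\Phi_p$.
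\item[(b)] Every other block $p$ is \emph{imaginary}: it has one simple module, with dimension vector in $\Z\delta$. We then put $\Gamma_p=1$.
\end{enumerate}
The completion of $\Lambda$ at a block $p$ is Morita equivalent to $\Gamma_p\ltimes\C[[x_1,x_2]]$. It coincides with the completion of $\End_{H_1}(H_1\oplus\bigoplus H_1m_{kj})^{\rm op}$.
\end{lemma}

\begin{proof}
Simple modules with dimension vectors $\alpha,\alpha'$ have $\dim\Ext^1=2-(\alpha,\alpha)$ if they are isomorphic, and $-(\alpha,\alpha')$ otherwise \cite[Theorem 1.6]{CBS}. So $\alpha$ is a real root or a multiple of $\delta$. The rigid simple modules correspond to the positive real roots with $\zeta^\alpha=1$ that are not sums of smaller positive roots with this property \cite[Theorem 1.9]{CBS}. These are the simple roots of $\Phi$. This gives the blocks and their Ext-quivers.

The completion of $\Lambda$ at a finite set of simple modules is Morita equivalent to the completed preprojective algebra of the Ext-quiver; see \cite[\S6]{BGV} and \cite[\S5]{KS}, and also \cite[Lemma 6.1]{Le} for the Calabi--Yau property. By \cite{CBH}, that algebra is Morita equivalent to $\Gamma_p\ltimes\C[[x_1,x_2]]$.

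The $H_1$-module $e_0\Lambda e_{[k,j]}$ is generated by the straight path, which is killed by $\prod_{i>j}(U_k-u_{ki})$. By freeness, its surjection onto $H_1m_{kj}$ is bijective. The last assertion is thus the double centralizer property for $e_0$. This idempotent is nonzero in each block, since $|\delta|>0$. The property holds for every nonzero projective module over $\Gamma_p\ltimes\C[[x_1,x_2]]$: both sides are reflexive over the centre, and they agree away from the origin, where $\Gamma_p$ acts freely.
\end{proof}

\subsection{A cover in rank $n$}

Let $R=\C[[y_{kj},y_0]]$, with maximal ideal $\fm$, and put
\[
u_{kj}=\zeta_{kj}e^{y_{kj}},\qquad t=e^{y_0/2},\qquad y\cdot\alpha=\sum y_{kj}\alpha_{kj}.
\]
By the formal PBW theorem \cite[\S3]{EGO}, the $\fm$-adic completion $\widehat H$ of the GDAHA is a flat deformation of $H^0=S_n\ltimes H_1(\zeta)^{\otimes n}$. This holds at every $\zeta$: products of basis elements of $H_1$ and of the Hecke algebra of $S_n$ span modulo $(t-1)^i$ over $\C[u^{\pm1}]$, so their independence can be checked near a single value of $u$.

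Some of the $\zeta_{kj}$ may coincide, and then $H_1(\zeta)$ is not Morita equivalent to $\Lambda$. We therefore enlarge $\widehat H$, following the construction of cyclotomic $q$-Schur algebras \cite{DJM}.

Take integers $\ba=(a_{kj})$ with $a_{k1}\ge\dots\ge a_{k,d_k-1}\ge0$ and $\sum_ka_{k1}\le n$. Distribute the $n$ points among small disjoint discs around the punctures, with at least $a_{k1}$ in the $k$-th disc. This gives a homomorphism from a tensor product $\mathcal C$ of cyclotomic Hecke algebras to $\widehat H$. Let $J_{k,i}$ be the Jucys--Murphy elements of the $k$-th factor, and set
\[
m_\ba=\prod_{k,j}\ \prod_{i\le a_{kj}}(J_{k,i}-u_{kj}),\qquad P=\bigoplus_\ba\widehat Hm_\ba .
\]
Only the innermost $a_{k1}$ points of each disc enter $m_\ba$. So the position of the remaining \emph{free} points does not affect $\widehat Hm_\ba$, up to isomorphism.

We complete once more, at a maximal ideal of the central subalgebra $(Z(H_1(\zeta))^{\otimes n})^{S_n}$ of $H^0$. Together with $\fm$, its lift generates a polycentral ideal of each Noetherian ring $\widehat H/\fm^i$. Such ideals have the Artin--Rees property \cite[Ch.~4]{MR}, so this completion preserves flatness over $R$. Let $S$ be the opposite endomorphism algebra of the completed $P$, and let $e\in S$ be the projection onto the summand $\ba=0$. Then $eSe$ is the completed GDAHA.

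\begin{lemma}\label{lem:cover}
The algebra $S$ is flat over $R$, and $S/\fm$ is Morita equivalent to the corresponding completion of $S_n\ltimes\Lambda^{\otimes n}$.
\end{lemma}

\begin{proof}
The ideal $\mathcal Cm_\ba$ is $R$-free and commutes with base change \cite{DJM}. The algebra $\widehat H$ is topologically free over $\mathcal C$, since this holds modulo $\fm$. Hence $\widehat Hm_\ba$ is a flat deformation of $H^0m_\ba$, which is induced from a tensor product of modules $H_1$ and $H_1m_{kj}$.

By Lemma \ref{lem:blocks}, the completed algebra $\End(P/\fm)^{\rm op}$ is the full corner of the completed $S_n\ltimes\Lambda^{\otimes n}$ given by one ordering of each multiset of vertices. It is topologically generated by the idempotents, the permutations of equal vertices, and the arrows of $\Lambda$ acting in one factor.

All these generators lift to $S$. Permutations lift to right multiplications by those $T_i$ that commute with $m_\ba$; for the free points, first place them in one disc. If $\ba'$ is obtained by increasing one $a_{kj}$ by $1$, then $m_{\ba'}=m_\ba(J_{k,a_{kj}+1}-u_{kj})$. The two arrows lift to the inclusion $\widehat Hm_{\ba'}\subset\widehat Hm_\ba$ and to right multiplication by the last factor. So $S\to\End(P/\fm)^{\rm op}$ is onto. As $P$ is flat, it follows order by order in $\fm$ that $S$ is a flat deformation of this algebra.
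\end{proof}

Thus $S$ is a product of algebras $S_\bn$, where $\bn=(n_p)$ assigns multiplicities with sum $n$ to the blocks. Put
\[
W=\prod_pS_{n_p}\ltimes\Gamma_p^{n_p},\qquad V=\bigoplus_pV_p,\qquad V_p=(\C^2)^{n_p}.
\]
After lifting idempotents, we replace $S_\bn$ by a Morita equivalent flat deformation of $W\ltimes\C[[V]]$. We keep the notation $Y\mapsto eY$ for the functor to GDAHA modules.

\begin{lemma}\label{lem:quotient}
Fix a local homomorphism $R\to\cO$, and consider modules that are finite and free over $\cO$. After inverting $\hbar$, the functor $Y\mapsto eY$ from $\bigoplus_\bn S_\bn$-modules to $\widehat H$-modules is a Serre quotient. It is an equivalence if \eqref{ariki} holds over $K$.
\end{lemma}

\begin{proof}
An $\widehat H$-lattice is a direct sum of lattices over the completions. The functor $e$ is exact, and its right adjoint $\Hom(P,-)$ is a right inverse. This gives the first assertion. If \eqref{ariki} holds, then $\mathcal C\otimes K$ is semisimple. So each $\mathcal Cm_\ba$ becomes a direct summand of $\mathcal C$, and $SeS$ contains a power of $\hbar$.
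\end{proof}

\subsection{The leading term}

Give $V$ weight $1$ and the variables $y$ weight $2$. Lift $\C W$ to $S_\bn$, and lift $V$ equivariantly. The commutators lie in $\fm S_\bn$, so
\[
[v,v']=\kappa(v,v')+(\text{terms of weight}\ge3),
\]
where $\kappa$ has values in $\C W$ and is linear in $y$. It does not depend on the lifts. By flatness and the Jacobi identity, $\kappa$ is a Drinfeld form.

\begin{proposition}\label{prop:leading}
After rescaling each $V_p$ by a constant, $\kappa$ is a sum of Drinfeld forms on the $V_p$ with the following properties. For a real block, the parameters are
\[
\mu_p(\alpha)=y\cdot\alpha\quad(\alpha\in\Phi_p),\qquad\nu_p=y_0 .
\]
If an imaginary block occurs in $\bn$, there are $v,v'\in V^W$ with $\kappa(v,v')=y\cdot\delta$.
\end{proposition}

\begin{proof}
We begin with a determinant identity. Let $Y$ be an $S_\bn$-module that is finite and free over $\C[\epsilon]/(\epsilon^2)$. Its components with at most one point off the central vertex define a dimension vector $\beta$. Along the $k$-th leg, the two arrows between $[k,j-1]$ and $[k,j]$ compose to $U_k-u_{kj}$. Comparing the characteristic polynomials of $ab$ and $ba$ gives $\det U_k=\prod_ju_{kj}^{\beta_{kj}}$ on $eY$. Also $\det T_i^2=t^{2\tau}$, where $\tau$ is the trace of a transposition on $eY/\epsilon$. So \eqref{cyclic} gives
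\begin{equation}\label{det}
y\cdot\beta+(n-1)\tau y_0=0 .
\end{equation}

Let $n=1$. To first order, $S_\bn$ is the preprojective algebra with its relation deformed by $\mu$ plus radical terms. Take a nilpotent module with only scalar endomorphisms and dimension vector $\beta$. The cokernel of the differential of the moment map is dual to the endomorphisms, so the module deforms whenever $\mu(\beta)=0$. By \eqref{det}, $\mu(\beta)$ is then a nonzero multiple of $y\cdot\beta$. Apply this to the simple modules and to nonsplit extensions of two different ones. The simple roots of $\Phi_p$ are linearly independent and the diagram is connected, so the multiple is the same for all of them. We rescale it to $1$.

Now let $n$ be arbitrary. At $y_0=0$ the algebra is a wreath product, so there $\kappa$ is the sum of the rank one forms. The substitution $T_i\mapsto-T_i$, $t\mapsto t^{-1}$ is an automorphism of $\widehat H$ fixing every $m_\ba$. It sends $y_0$ to $-y_0$, and modulo $\fm$ it is the twist by the sign character. Hence the coefficient of $y_0$ in $\kappa$ is supported on reflections lying over transpositions. In particular it vanishes on $V^W$. For an imaginary block, the diagonal plane in $V_p$ now supplies $v,v'$.

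Suppose that all blocks are real, which is the only case in which we use $\nu_p$. We have $\nu_p=c_py_0$ with constants $c_p$. Choose simple roots $\alpha_p\in\Phi_p$ with $|\alpha_p|>0$, and signs $\varepsilon_p$. The tensor product of the modules in (S2) deforms to first order along any direction with
\[
y\cdot\alpha_p+\varepsilon_p(n_p-1)c_py_0=0\qquad\text{for all }p\text{ with }n_p>0 .
\]
There is such a direction with $y_0\ne0$, because the $\alpha_p$ are orthogonal. For this induced module, \eqref{det} reads
\[
\sum_p\frac{n_p}{|\alpha_p|}\big(y\cdot\alpha_p+\varepsilon_p(n_p-1)y_0\big)=0 .
\]
So $\sum_p\varepsilon_pn_p(n_p-1)(1-c_p)/|\alpha_p|=0$ for all signs, and $c_p=1$ whenever $n_p\ge2$. When an imaginary block occurs, we assert and need only the last sentence of the proposition.
\end{proof}

\subsection{The normal form}

Let $B$ be the ring of polynomial functions on the affine space of vectors $\eta=(\eta_{kj},\eta_0)$ with $\eta\cdot\delta=1$. We change base from $R$ to $B[[\hbar]]$ by $y=\hbar\eta$, and complete with respect to weight.

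\begin{proposition}\label{prop:normal}
If all blocks in $\bn$ are real, then $S_\bn$ becomes isomorphic to the completion of $\sH_{\hbar\kappa(\eta)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the nonlinear terms.} Suppose that
\[
[v,v']=\hbar\big(\kappa'(v,v')+r(v,v')+\cdots\big),
\]
where $\kappa'\equiv\kappa\pmod\hbar$ is a Drinfeld form over $B[\hbar]$, $r$ has weight $d\ge1$, and the dots have higher weight. The associated graded algebra is the Rees algebra of $\sH_\kappa$, and $\kappa_1$ is a constant symplectic form by (S1). The Jacobi identity makes $r$ a cocycle as in Lemma \ref{lem:cocycle}.

Let $\varphi$ be given by that lemma, homogenized to weight $d+1$, and replace $v$ by $v-\varphi(v)$. Modulo $\hbar$ the new generators lie in $\C[[V]]$, so their commutators are still divisible by $\hbar$. The term $r$ is replaced by $\hbar^{d/2}$ times a Drinfeld form, or by zero. In the limit we obtain
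\[
[v,v']=\hbar\,\kappa^\hbar(v,v'),\qquad \kappa^\hbar=\kappa+\hbar\kappa^{(1)}+\hbar^2\kappa^{(2)}+\cdots,
\]
with Drinfeld forms $\kappa^{(j)}$ polynomial in $\eta$. By flatness these relations present $S_\bn$. After rescaling the $V_p$, we may assume that $\mu_p^{(j)}(M\delta)=0$ for all $j\ge1$.

\emph{Step 2: the corrections vanish.} Suppose that $j\ge1$ is minimal with $\kappa^{(j)}\ne0$. For each $p$ with $n_p>0$, choose a sign and a positive root $\alpha_p\in\Phi_p$ with $|\alpha_p|>0$. Consider the linear functions
\[
f_p=\mu_p(\alpha_p)\pm(n_p-1)\nu_p
\]
on Drinfeld forms, and the affine subspace $Z=\{\eta:f_p(\kappa(\eta))=0\text{ for all }p\}$. The $\Phi_p$ are independent modulo $\delta$. So these equations are independent, and up to scaling $Z$ dominates each hyperplane $f_p=0$. Lift a general $\eta\in Z$ to a power series $\eta(\hbar)$ with $f_p(\kappa^\hbar(\eta(\hbar)))=0$ for all $p$.

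The families in (S3) are smooth over general points, so they provide a module over $\C[[\hbar]]$ with these parameters. Multiplying the action of $V$ by $\hbar^{1/2}$ gives an $S_\bn$-lattice $Y$. The trace on $Y$ of the commutation relation for one coordinate plane of $V_p$ is a nonzero linear condition on the parameters, which depends only on the character of $W$. By (S3), this condition is $f_p=0$. It therefore persists in any deformation of $Y$.

Let $x$ be the $K$-point $y=\hbar\eta(\hbar)$. Since $\eta$ is general and $|\alpha_p|>0$, the point $x$ is regular and satisfies \eqref{ariki}. A monomial that is a root of unity at $x$ corresponds to a linear form vanishing on $y$. Hence the deformation $y\mapsto(1+\epsilon)y$ is tangent to $C(x)$, and by Proposition \ref{prop:galois}(b) the module $eY$ deforms along it. Replace $\epsilon$ by $\hbar^N\epsilon$ with $N$ large, so that the deformation is integral, and apply $\Hom(P,-)$. Since $P$ is projective after inverting $\hbar$, we get a flat deformation of $Y\otimes K$. In it $\eta(\hbar)$ is unchanged and the remaining parameter is $\hbar'=\hbar(1+\hbar^N\epsilon)$.

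It follows that $f_p(\kappa^{\hbar'}(\eta(\hbar)))=0$. The lowest order term in the coefficient of $\epsilon$ gives $f_p(\kappa^{(j)}(\eta))=0$. So $f_p(\kappa^{(j)})$ vanishes on $Z$.

Now replace each $\alpha_p$ by $\alpha_p+i_pM\delta$, with arbitrary $i_p\ge0$. The polynomials $f_p(\kappa^{(j)})$ do not change, while the subspaces $Z$ sweep out a Zariski dense set. Hence $f_p(\kappa^{(j)})=0$ identically, for all roots and both signs. This gives $\kappa^{(j)}=0$, a contradiction.
\end{proof}

\section{The classification}\label{sec:class}

We can now state Theorem \ref{thm:equiv} in its precise form and prove it.

\begin{theorem}\label{thm:true}
Let $(u,t)$ be regular, with $q$ and $t$ not roots of unity. Choose $\chi,\xi$ as in Section \ref{sec:lattices}. Let $\Phi_p$ be the components of the system of real roots with $\chi(u^\alpha)=1$, and put
\[
\mu_p(\alpha)=\xi(u^\alpha)\quad(\alpha\in\Phi_p),\qquad\nu=\xi(t^2).
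\]
There is a Serre quotient functor
\[
\mathcal F:\ \bigoplus_{\sum n_p=n}\Rep\Big(\bigotimes_p\sA_{n_p}(\mu_p,\nu)\Big)\longrightarrow\Rep\,H_n(u,t)
\]
with
\[
\dim\mathcal F(Y)=\frac{n!}{\prod_pn_p!}\sum_{a_1,\dots,a_n}|\alpha_{a_1}|\cdots|\alpha_{a_n}|\,\dim Y_{a_1\dots a_n},
\]
where the $\alpha_a$ are the simple roots of the $\Phi_p$. If \eqref{ariki} holds, then $\mathcal F$ is an equivalence.
\end{theorem}

\begin{proof}
By \eqref{toK} we may work at $x_\hbar$. This is the point $y=\hbar\eta$ with $\eta_{kj}=\xi(u_{kj})$ and $\eta_0=\xi(t^2)$. It satisfies \eqref{ariki} exactly when $(u,t)$ does. By Proposition \ref{prop:lattice} and Lemma \ref{lem:quotient}, it remains to describe the $S_\bn$-lattices $Y$ with $\hbar$ inverted.

Suppose $\bn$ involves an imaginary block. Proposition \ref{prop:leading} gives $[v,v']=\hbar(1+b)$, where $b$ lies in the ideal generated by $V$ and $\hbar$. So $b$ is nilpotent modulo the maximal ideal of $\cO$, and taking traces gives $Y=0$.

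Otherwise, by Proposition \ref{prop:normal}, we obtain those modules over $\sH_{\hbar\kappa(\eta)}\otimes K$ that have a lattice on which $V$ acts topologically nilpotently. Every finite dimensional module has one. Indeed, rescaling $V$ by $\hbar^{1/2}$ identifies this algebra with $\sH_{\kappa(\eta)}\otimes K$. By (S4) there are finitely many irreducible finite dimensional modules, so they are defined over $\C$, and $V$ acts on them by $\hbar^{1/2}$ times constant matrices. Extensions are handled by rescaling blocks.

Finally, identify $K$ with $\C$ over $\Qb(\eta)$. The dimension formula can be read off modulo $\hbar$, where $e$ sends a simple $\Lambda$-module with dimension vector $\alpha$ to a space of dimension $|\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The map $(\chi,\xi)$ is injective on $\Theta$. Hence $u^\alpha t^{2r}=1$ if and only if $\alpha$ lies in some $\Phi_p$ and $\mu_p(\alpha)+r\nu=0$. So the root vectors generating $\fa$ are exactly those generating the algebras $\fa_p$ of (S4). By Theorem \ref{thm:true}, the number of irreducible modules is
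\[
\sum_{\sum n_p=n}\ \prod_p\dim L_p^{\fa_p}[n_p],
\]
where $L_p$ is the basic representation of type $\Phi_p$.

Let $Q_p\subset Q$ and $\mathfrak h_p\subset\mathfrak h$ be spanned by the image of $\Phi_p$. In the vertex operator realization, the subspace
\[
\C\Big[\bigoplus_pQ_p\Big]\otimes S\Big(\bigoplus_pz^{-1}\mathfrak h_p[z^{-1}]\Big)\subset L
\]
is $\fa$-stable and isomorphic to $\bigotimes_pL_p$. Only the extremal vectors $e^\beta$ with $\beta\in\bigoplus Q_p$ contribute to $L^\fa[n]$. The sum above therefore equals $\dim L^\fa[n]$.
\end{proof}

\begin{example}
Let $\alpha$ be a real root with $|\alpha|\ne0$, and take a very general point of the hypersurface $u^\alpha t^{2r}=1$. Then $\fa$ is generated by the Cartan subalgebra and one copy of $\mathfrak{sl}_2$. There is exactly one irreducible finite dimensional module if $n=a(a+|r|)$ for some $a\ge1$, and none otherwise.
\end{example}

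\begin{example}
At the other extreme, suppose that $t^2$ and all the $u^\alpha$ are integer powers of $q$, and that the hypotheses of Theorem \ref{thm:count} hold. Then $\fa=\widehat{\mathfrak g}$. The number of irreducible modules is the coefficient of $z^n$ in $\prod_{i\ge1}(1-z^i)^{-\operatorname{rank}\mathfrak g}$. For $\tilde E_8$ and $n=1,2,3$ it is $8,44,192$.
\end{example}

\begin{example}
Let $u_{kj}\in e^{2\pi ij/d_k}\,\mathbb R_{>0}$ and $t>0$, with $q\ne1$ and $t\ne1$. Then \eqref{ariki} holds, and we may take $\chi(x)=x/|x|$. Now $H_1(\zeta)$ is the group algebra of $\Z_\ell\ltimes\Z^2$, so the $\Gamma_p$ are cyclic of orders $d_1,\dots,d_m$. The irreducible modules correspond to $m$-tuples of irreducible finite dimensional modules over the rational Cherednik algebras of the groups $G(d_k,1,n_k)$, with $\sum n_k=n$.
\end{example}

\appendix

\section{The cocycle computation}\label{app}

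For generic parameters, the Hochschild cohomology of $\sH_\kappa$ was computed in \cite{EG}. We need its second group for all parameters, with control of degrees. Filter $\sH_\kappa$ by degree in $V$; the relations also preserve parity.

\begin{lemma}\label{lem:cocycle}
Let $\kappa$ be a Drinfeld form over $B$, with $\kappa_1$ constant and symplectic. Let $r:\Lambda^2V\to\sH_\kappa$ be equivariant, of degree at most $d$ and of the parity of $d$, and suppose that $\sum_{\rm cyc}[v,r(v',v'')]=0$. Then
\[
r(v,v')=[v,\varphi(v')]+[\varphi(v),v']+\kappa'(v,v').
\]
Here $\kappa'$ is a Drinfeld form, and $\varphi:V\to\sH_\kappa$ is equivariant, of degree at most $d+1$ and of the parity of $d+1$. The symbol of $\varphi$ in degree $d+1$ involves only the identity of $W$.
\end{lemma}

\begin{proof}
If $d=0$, then $r$ is a Drinfeld form. For $d\ge1$ it is enough to lower the degree by $2$. All choices below can be made equivariant by averaging.

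The coefficient of $g\in W$ in the symbol of $r$ is a $2$-cocycle in the Koszul complex $\Lambda^\bullet V^*\otimes SV$ of the map $1-g$. For $g\ne1$ the second cohomology vanishes unless $g$ is a reflection $s$, in which case it is $S(V^s)\,\omega_s$. After subtracting the coboundary of a cochain of degree $d-1$, we have
\[
r=b+\sum_sf_s\,\omega_s\,s+r' .
\]
Here $b\in\Lambda^2V^*\otimes S^dV$ and $f_s\in S^d(V^s)$ are lifted by symmetrization, and $\deg r'\le d-2$.

Consider the cocycle equation in degree $d-1$. The contribution of $r'$ to the coefficient of $g$ lies in the ideal generated by $\im(1-g)$. Since $\sum_{\rm cyc}(v-sv)\,\omega_s(v',v'')=0$, the contribution of $f_s$ is
\[
\sum_{\rm cyc}\omega_s(v',v'')\,[v,f_s]\,s .
\]
The symbol of $[v,f_s]s$ is $\{v,f_s\}s$, plus multiples of products $s's$ with $V^{s'}\ne V^s$. The planes $\im(1-s)$ and $\im(1-s')$ are then distinct lines for an invariant quaternionic structure. So $s's$ has a fixed space of codimension $4$, and is neither $1$ nor a reflection.

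The coefficient of $1$ therefore says that $b$, viewed through $\kappa_1$ as a polynomial $2$-form, is closed. By the Poincar\'e lemma, we remove it with a cochain $V\to S^{d+1}V$. We then normalize again as above, now with $b=0$.

Take the coefficient of $s$, with $v\in V^s$ and $v',v''\in\im(1-s)$, and reduce modulo $\im(1-s)$. We get $\{v,f_s\}=0$ for all $v\in V^s$. Since $d\ge1$, this forces $f_s=0$.
\end{proof}

\end{document}
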